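\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\character}{char}

\newcommand{\scrm}{{\mathfrak m}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\sHom}{{\mathcal H}om}

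\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{The optimal form of Fujita's Conjecture in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $d\geq 2$ in any
characteristic, and let $\LL$ and $\calH$ be ample line bundles with $\LL$
globally generated. We show that $\omega_X\otimes\LL^{d+\ell-1}\otimes\calH$ is
$\ell$-jet ample, with a single exception on projective space. This lowers both
exponents in a theorem of D.S.~Keeler. In every positive characteristic we show
that the exponent cannot be lowered again, whatever power of $\calH$ is added, and
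that no similar bound gives normal generation.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $d$ and let $\calH$ be
an ample line bundle. Fujita's Conjecture \cite{Fuj} asserts that
\begin{enumerate}
\item $\omega_X\otimes\calH^m$ is globally generated once $m\geq d+1$, and
\item $\omega_X\otimes\calH^m$ is very ample once $m\geq d+2$.
\end{enumerate}
For the first part, a linear bound was recently found by Han \cite{Han}, and a proof
of the conjectured bound has been announced in \cite{OAI}. The second part is open
for $d\geq 3$. In characteristic $p$ both parts are false: Gu, Zhang and Zhang
showed that no value of $m$ works for all surfaces \cite{GZZ}.

What is known in arbitrary characteristic involves an ample line bundle $\LL$ which
is also \emph{globally generated}. Smith proved that $\omega_X\otimes\LL^{d+1}$ is
then globally generated \cite{Sm1}, and that so is $\omega_X\otimes\LL^d$ if $\LL$
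is very ample and $(X,\LL)\neq(\PP^d,\OO(1))$ \cite{Sm2}. Keeler proved that
$\omega_X\otimes\LL^d\otimes\calH$ is globally generated and
$\omega_X\otimes\LL^{d+1}\otimes\calH$ is very ample for every ample $\calH$
\cite[Theorem~1.1]{Kee}. Later work kept these exponents and weakened the other
hypotheses. For global generation, Schwede allowed $\calH$ to be nef and big
\cite{Sch}. Su and Yang proved both statements for $\calH$ nef and not numerically
trivial \cite{SY}. Shentu and Zhang treated $\ell$-jets, using
$\omega_X\otimes\LL^{d+\ell+1}$ \cite{SZ}.

We determine exactly how many globally generated factors are needed. Recall that
$0$-jet ample means globally generated and $1$-jet ample means very ample (see
Definition~\ref{def:jets}). A nef line bundle $\calN$ has \emph{numerical dimension
at least $2$} if $(\calN^2\cdot\calH^{d-2})>0$ for an ample $\calH$. For $d\geq2$
this includes all ample bundles, and all nef and big bundles.

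\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety of dimension $d\geq 2$ over an algebraically
closed field $k$ of any characteristic, and let $\ell\geq0$. Let
$\LL_1,\dots,\LL_{d+\ell-1}$ be ample, globally generated line bundles, and let
$\calN$ be a nef line bundle of numerical dimension at least $2$. Then
\[
\omega_X\otimes\LL_1\otimes\dots\otimes\LL_{d+\ell-1}\otimes\calN
\]
is $\ell$-jet ample, unless $X\cong\PP^d$ and $\calN$ and all the $\LL_j$ are
$\OO(1)$.
\end{theorem}

In particular, under Keeler's hypotheses, if $d\geq2$ and
$(X,\LL,\calH)\neq(\PP^d,\OO(1),\OO(1))$, then
\[
\omega_X\otimes\LL^{d-1}\otimes\calH\ \text{ is globally generated,}\qquad
\omega_X\otimes\LL^{d}\otimes\calH\ \text{ is very ample.}
\]
Taking for $\calH$ the product of $\LL$ and a nef bundle, we recover the theorem of
Su and Yang in these dimensions, now including numerically trivial twists. We also
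get Smith's second theorem without the assumption that $\LL$ is very ample. Over
$\CC$, the bundles $\omega_X\otimes\LL^{d-1}$ and $\omega_X\otimes\LL^d$ belong to
classical adjunction theory \cite{LPS}, whose vanishing theorems are not available
here.

One might hope to remove further copies of $\LL$ at the price of a high power of
$\calH$. One might also hope to improve very ampleness to normal generation, which
Bangere and Lacini obtain over $\CC$ for $\omega_X\otimes\LL^j$, $j\geq d+1$
\cite{BL}. In positive characteristic neither is possible.

\begin{theorem}\label{thm:examples}
Let $k$ be algebraically closed of characteristic $p>0$, let $J\geq d\geq2$ be
integers, and let $m>1$ be a power of $p$. There exist a smooth projective variety
$X$ of dimension $d$ over $k$ and an ample line bundle $\calH$ such that
$\LL=\calH^m$ is globally generated and the following hold.
\begin{enumerate}
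\item\label{ex1} For $0\leq\ell\leq J$ and $0\leq i\leq(d+\ell-1)m$, the bundle
$\omega_X\otimes\calH^i$ is not $\ell$-jet ample.
\item\label{ex2} For $d\leq j\leq J$, the map
$\Sym^2H^0(X,\omega_X\otimes\LL^j)\to H^0(X,\omega_X^2\otimes\LL^{2j})$
is not surjective.
\end{enumerate}
\end{theorem}

The case $d=2$, $\ell=0$ of \eqref{ex1} gives back the main theorem of \cite{GZZ}.
Together the two theorems settle the whole range of exponents.

\begin{corollary}\label{cor:range}
Fix an algebraically closed field $k$ of positive characteristic and integers
$d\geq2$ and $\ell,a,b\geq0$. The following are equivalent.
\begin{enumerate}
\item\label{range1} The bundle $\omega_X\otimes\LL^a\otimes\calH^b$ is $\ell$-jet
ample for every smooth projective $X$ of dimension $d$ over $k$, every ample,
globally generated $\LL$, and every ample $\calH$.
\item\label{range2} $a\geq d+\ell-1$ and $a+b\geq d+\ell+1$.
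\end{enumerate}
\end{corollary}

As in \cite{Kee}, the sections in Theorem~\ref{thm:main} come from the trace of
Frobenius. In place of Castelnuovo-Mumford regularity we use a divisor with a
prescribed initial monomial, which we find by a volume estimate. The varieties of
Theorem~\ref{thm:examples} are finite covers of a $\PP^{d-1}$-bundle over a curve.
Near one point, their adjoint linear series have the same defects as those of the
bundle itself.

\section{Reductions}\label{sec:reductions}

Throughout, $k$ is algebraically closed, varieties are integral, and points are
closed. We write $L_j$ and $N$ for divisors representing $\LL_j$ and $\calN$. In this
section we dispose of projective space, reduce to points which no $\LL_j$ separates,
and recall how to return from characteristic $p$ to characteristic $0$.

\begin{definition}\label{def:jets}
Let $S$ be a finite set of points of $X$ and let $\mathbf a=(a_x)_{x\in S}$ be
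positive integers. A line bundle $\calM$ \emph{separates $\mathbf a$-jets} if
\[
H^0(X,\calM)\to\bigoplus_{x\in S}\calM/\scrm_x^{a_x}\calM
\]
is surjective. It is \emph{$\ell$-jet ample} if this holds whenever
$\sum a_x\leq\ell+1$.
\end{definition}

If $X=\PP^d$, the bundle in Theorem~\ref{thm:main} is $\OO(b)$ with $b\geq\ell-1$,
and equality holds only in the excluded case. Since $\OO(b)$ is $\ell$-jet ample
exactly when $b\geq\ell$, the theorem holds for $\PP^d$. For other varieties we have
the following inequalities.

\begin{lemma}\label{lem:numerics}
In the situation of Theorem~\ref{thm:main}, suppose $X\not\cong\PP^d$. Put
$\Lambda=L_1+\dots+L_{d-1}$ and define $\theta_i$ by
$(\Lambda^{d-i}\cdot N^i)=(d-1)^{d-i}\theta_i$. Then
\[
\theta_0\geq2,\qquad\theta_1\geq\sqrt2,\qquad\theta_2\geq1.
\]
\end{lemma}
\begin{proof}
A general choice of $d+1$ sections of $\LL_j$ defines a finite morphism $X\to\PP^d$
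of degree $(L_j^d)$. It is not an isomorphism, so $(L_j^d)\geq2$. The inequalities
of Hodge type hold in every characteristic \cite[Section~1.6]{PAG}, and give
\[
(L_{j_1}\cdots L_{j_d})^d\geq(L_{j_1}^d)\cdots(L_{j_d}^d),
\qquad\theta_1^2\geq\theta_0\theta_2.
\]
Since $\theta_0$ is the average of the numbers $(L_{j_1}\cdots L_{j_d})$, we get
$\theta_0\geq2$. Similarly $\theta_2$ is the average of the integers
$(L_{j_1}\cdots L_{j_{d-2}}\cdot N^2)$. These are positive: if $H$ is ample with
$(H^{d-2}\cdot N^2)>0$, then all $cL_j-H$ are ample for $c\gg0$. So
$\theta_2\geq1$, and the bound on $\theta_1$ follows.
\end{proof}

Call $S$ \emph{unseparated} if, for every $j$, it lies in a single fiber of the
finite morphism defined by $\LL_j$. A single point is always unseparated.

\begin{lemma}\label{lem:unseparated}
To prove Theorem~\ref{thm:main} for a given $X\not\cong\PP^d$, it suffices to show,
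for all choices of $\ell$, $\LL_j$ and $\calN$, that the bundle in the theorem
separates $\mathbf a$-jets whenever $S$ is unseparated and $\sum a_x\leq\ell+1$.
\end{lemma}
\begin{proof}
We use induction on $\ell$. Call the bundle $\calM$, and suppose it is not
$\ell$-jet ample. Then for some $S$ and $\mathbf a$ with $\sum a_x\leq\ell+1$, a
non-zero linear form $\lambda=\sum\lambda_x$ on
$\bigoplus\calM/\scrm_x^{a_x}\calM$ kills all global sections. After shrinking $S$,
every $\lambda_x$ is non-zero.

By assumption $S$ is not unseparated. So $\ell\geq1$, and some $\LL_j$ has a section
$\sigma$ which vanishes at one point $x\in S$ but not at another. Now
$\lambda(\sigma\,\cdot\,)$ is a non-zero linear form on the jets of
$\calM\otimes\LL_j^{-1}$, with $a_x$ lowered by one, and it kills all global
sections. This contradicts the theorem for $\ell-1$.
\end{proof}

Let $\mu\colon X'\to X$ be the blow-up of $S$, with exceptional divisor
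$E=\sum_{x\in S}E_x$. For a single point, the next lemma is the familiar lower bound
on the Seshadri constant of an ample, globally generated bundle
\cite[Example~5.1.18]{PAG}.

\begin{lemma}\label{lem:seshadri}
Let $S$ be unseparated, let $b_j\geq0$ be rational numbers, and let $N'$ be a nef
$\QQ$-divisor. Then $\mu^*(\sum b_jL_j+N')-cE$ is ample for every rational $c$ with
$0<c<\sum b_j$.
\end{lemma}
\begin{proof}
For any integral curve $C\subset X$, some member of $|L_j|$ contains $S$ but not
$C$. Hence $(L_j\cdot C)\geq\sum_{x\in S}\mult_xC$, and $\mu^*L_j-E$ is nef. So the
divisor in question is nef for $c=\sum b_j$. It is ample for small $c>0$, and hence
for all intermediate values.
\end{proof}

When $\character k=0$, an \emph{arithmetic thickening} of $(X,\calM,S)$ is a smooth
projective model $\tilde X\to\Spec R$ over a finitely generated $\ZZ$-subalgebra
$R\subset k$, with a line bundle $\tilde\calM$ and disjoint sections inducing
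$\calM$ and $S$. We argue as in the erratum to \cite{Kee}.

\begin{lemma}\label{lem:modp}
If $\tilde\calM$ separates $\mathbf a$-jets on every closed geometric fiber of an
arithmetic thickening, then $\calM$ separates $\mathbf a$-jets.
\end{lemma}
\begin{proof}
After inverting an element of $R$, the module $H^0(\tilde X,\tilde\calM)$ is free
and commutes with passage to fibers \cite[III.12.8, III.12.9]{Hart}. Since $R$ is
Jacobson, closed points of the localization are closed in $\Spec R$. Evaluation of
jets along the sections is now a map of finite locally free modules which is
surjective at a closed point. It is therefore surjective at the generic point.
\end{proof}

Nefness need not survive reduction modulo $p$. For this reason we apply
Lemma~\ref{lem:modp} only to Lemma~\ref{lem:criterion} below, whose hypotheses do
survive.

\section{Fujita's Conjecture for nef twists}

We now prove Theorem~\ref{thm:main}.

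At each point $x$ under consideration, fix regular parameters $t_1,\dots,t_d$. Order
the monomials $t^\alpha$ first by the degree $|\alpha|$ and then lexicographically.
For an effective divisor $D$, let $v_x(D)\in\ZZ_{\geq0}^d$ be the exponent of the
smallest monomial in the Taylor series of a local equation of $D$. Then
\[
v_x(D+D')=v_x(D)+v_x(D'),\qquad|v_x(D)|=\mult_xD.
\]

For $D=0$ and a single point, the following is the Seshadri criterion of
Musta\c{t}\u{a}--Schwede \cite{MS} and Murayama \cite{Mur}, and we use the trace map
as they do.

\begin{lemma}\label{lem:criterion}
Let $X$ be a smooth projective variety of dimension $d\geq2$, and let $S$,
$\mathbf a$, $\mu$, $E$ be as above. Let $M$ be a divisor, $D$ an effective divisor,
$n$ a positive integer and $c$ a positive rational number. Assume that
\begin{enumerate}
\item\label{crit1} all entries of $v_x(D)$ are at most $n$, for every $x\in S$;
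\item\label{crit2} $c+\frac1n\mult_xD>a_x+d-1$ for every $x\in S$;
\item\label{crit3} $\mu^*(M-\frac1nD)-cE$ is ample.
\end{enumerate}
Then $\omega_X(M)$ separates $\mathbf a$-jets.
\end{lemma}
\begin{proof}
If $\character k=0$, choose a thickening with geometrically connected fibers over
which $D$, its local equations and the parameters $t_i$ are defined. Invert the
coefficients of the smallest monomials, and shrink the base so that the divisor in
\eqref{crit3} is relatively ample. The hypotheses then hold on all geometric fibers.
By Lemma~\ref{lem:modp}, we may assume $\character k=p>0$.

For $q=p^e$, put
\[
u=\lfloor(q-1)/n\rfloor,\qquad b=\lfloor qc\rfloor,\qquad\G=\omega_X(qM-uD).
\]
Fix a multiple $n'$ of $n$ with $n'c\in\ZZ$, and let $A$ be $n'$ times the divisor
in \eqref{crit3}. Then $\mu^*\G(-bE)$ is the product of
$\OO(\lfloor(q-1)/n'\rfloor A)$ and one of finitely many line bundles. For $e\gg0$
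its first cohomology vanishes, by Serre's theorem. Hence
$H^1(X,\G\otimes\prod_x\scrm_x^b)=0$, and
\begin{equation}\label{eq:Gjets}
H^0(X,\G)\to\bigoplus_{x\in S}\G/\scrm_x^b\G\quad\text{is surjective.}
\end{equation}

Let $F$ be the absolute Frobenius. Under the duality
$F^e_*\omega_X\cong\sHom(F^e_*\OO_X,\omega_X)$, the trace
$F^e_*\omega_X\to\omega_X$ is evaluation at $1$
\cite[Exercises~III.6.10, III.7.2]{Hart}. Consider the composite
\[
\Phi\colon F^e_*\G\hookrightarrow F^e_*(\omega_X(qM))\to\omega_X(M).
\]
Let $g$ be an equation of $D$ at $x\in S$. Near $x$, the map $\Phi$ is evaluation at
$g^u$. By \eqref{crit1}, the smallest monomial of $g^u$ has all exponents less than
$q$, so $g^u\notin\scrm_x^{[q]}=(t_1^q,\dots,t_d^q)$. Thus $g^u$ is part of a basis
of the free module $F^e_*\OO_{X,x}$, and $\Phi$ is surjective at $x$.

By \eqref{crit2}, we have $b+u\mult_xD\geq q(a_x+d-1)$ for $e\gg0$. If
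$|\beta|\geq q(a_x+d-1)$, then $\sum_i\lfloor\beta_i/q\rfloor\geq a_x$. Therefore
$g^u\scrm_x^b\subset(\scrm_x^{a_x})^{[q]}$, and $\Phi$ induces surjections
\[
F^e_*(\G/\scrm_x^b\G)\to\omega_X(M)/\scrm_x^{a_x}\omega_X(M).
\]
The lemma now follows from \eqref{eq:Gjets}.
\end{proof}

To find $D$ we use infinitesimal Newton--Okounkov bodies \cite{LM}, in the
straightened form considered in \cite{FL}. K\"uronya and Lozovanu obtain jets of
adjoint bundles when such a body contains a large simplex \cite{KL}. We shall need
only one interior point.

Fix $x\in X$. For an ample $\QQ$-divisor $P$, let $\Delta_0(P)$ be the set of all
$v_x(D)/i$, where $i>0$, the divisor $iP$ is integral, and $D\in|iP|$. Let
$\Delta(P)\subset\RR^d_{\geq0}$ be its closure. By the additivity of $v_x$, the set
$\Delta_0(P)$ is closed under rational convex combinations, and
\[
\Delta(P)+\Delta(P')\subset\Delta(P+P'),\qquad
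\Delta(\eta P)=\eta\Delta(P)\quad(\eta\in\QQ_{>0}).
\]
The convex set $\Delta(P)$ is compact, because $\mult_xD\leq(D\cdot H^{d-1})$ for
very ample $H$. On $|iP|$ the function $v_x$ takes exactly $h^0(iP)$ values, all
lying in $i\Delta(P)$. Counting lattice points gives
\begin{equation}\label{eq:volume}
(P^d)\leq d!\,\vol\Delta(P).
\end{equation}

\begin{lemma}\label{lem:monomial}
In the situation of Lemma~\ref{lem:numerics}, for every $x\in X$ there are integers
$n>i>0$ and a divisor $D\in|i(\Lambda+N)|$ with $v_x(D)=(n,\dots,n)$.
\end{lemma}
\begin{proof}
It is enough to show that $\mathbf 1=(1,\dots,1)$ is an interior point of
$\Delta(\Lambda+N)$. For then so is $\gamma\mathbf 1$ for some rational $\gamma>1$.
A rational interior point is a rational convex combination of points of
$\Delta_0(\Lambda+N)$, and so belongs to that set.

Let $P$ be $\Lambda$ or $\Lambda+N$, and let $0<c<d-1$ be rational. By
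Lemma~\ref{lem:seshadri} and Serre vanishing, $H^0(iP)\to\OO_X/\scrm_x^{ic}$ is
surjective for all large and divisible $i$. So every $\alpha$ with $|\alpha|<ic$ is
a value of $v_x$ on $|iP|$. Consequently
\begin{equation}\label{eq:simplex}
\Delta(\Lambda)\text{ and }\Delta(\Lambda+N)\text{ contain }
\{\alpha\in\RR_{\geq0}^d:|\alpha|\leq d-1\}.
\end{equation}

Suppose that $\mathbf 1$ is not an interior point. Then there is a non-zero
$w\in\RR^d$ with $w\cdot\alpha\leq\sum w_j$ for all $\alpha\in\Delta(\Lambda+N)$.
Taking $\alpha=0$ shows that some $w_j$ is positive, and we scale so that
$\max w_j=1$. By \eqref{eq:simplex}, $\sum w_j\geq d-1$. Hence all $w_j$ lie in
$[0,1]$, and so does
\[
\rho=\sum w_j-(d-1)=1-\sum(1-w_j).
\]
For rational $0<\eta<1$ we have
$\Delta(\eta\Lambda+N)+(1-\eta)\Delta(\Lambda)\subset\Delta(\Lambda+N)$, and $w$
takes the value $d-1$ at a point of $\Delta(\Lambda)$. It follows that
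\begin{equation}\label{eq:halfspace}
w\cdot\alpha\leq\rho+\eta(d-1)\qquad\text{for all }\alpha\in\Delta(\eta\Lambda+N).
\end{equation}

First assume $\rho=0$. At most one $w_j$ is zero. By \eqref{eq:halfspace}, at least
$d-1$ of the coordinates are $O(\eta)$ on $\Delta(\eta\Lambda+N)$. The remaining one
is bounded, since $\Delta(\eta\Lambda+N)\subset\Delta(\Lambda+N)$. So
\eqref{eq:volume} gives $((\eta\Lambda+N)^d)=O(\eta^{d-1})$ as $\eta\to0$. This
contradicts $\theta_2>0$.

Now assume $\rho>0$. Then $\prod w_j\geq1-\sum(1-w_j)=\rho$, so \eqref{eq:volume}
and \eqref{eq:halfspace} give
\[
((\eta\Lambda+N)^d)\leq\frac{(\rho+\eta(d-1))^d}{\rho}.
\]
Letting $\eta\to\rho$, we find $((\rho\Lambda+N)^d)\leq d^d\rho^{d-1}$. On the other
hand, the first three terms of the binomial expansion and Lemma~\ref{lem:numerics}
yield
\begin{align*}
((\rho\Lambda+N)^d)
&\geq d(d-1)^{d-1}\rho^{d-1}
\Bigl(\frac{d-1}{d}\,\theta_0\rho+\theta_1+\frac{\theta_2}{2\rho}\Bigr)\\
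&\geq d(d-1)^{d-1}\rho^{d-1}\Bigl(\rho+\sqrt2+\frac1{2\rho}\Bigr)\\
&\geq2\sqrt2\,d(d-1)^{d-1}\rho^{d-1}.
\end{align*}
Thus $2\sqrt2\leq(1+\frac1{d-1})^{d-1}<2.72$, which is false.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
By Section~\ref{sec:reductions}, we may assume that $X\not\cong\PP^d$, and it is
enough to separate $\mathbf a$-jets when $S$ is unseparated and
$\sum a_x\leq\ell+1$. Put $s=d+\ell-1$, $T=L_1+\dots+L_s$ and $M=T+N$. We verify the
hypotheses of Lemma~\ref{lem:criterion}.

Suppose $S=\{x\}$. Take $D$, $n$, $i$ from Lemma~\ref{lem:monomial} and put
$\epsilon=1-i/n>0$. Then
\[
M-\tfrac1nD\equiv\epsilon(\Lambda+N)+\sum_{j=d}^{s}L_j,
\]
where the sum has $\ell$ terms. Choose a rational $c$ with
$\ell<c<\ell+\epsilon(d-1)$. Hypothesis \eqref{crit1} is clear, \eqref{crit2} holds
since $\mult_xD=nd$ and $a_x\leq\ell+1$, and \eqref{crit3} follows from
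Lemma~\ref{lem:seshadri}.

Suppose $S$ has at least two points. Then $a_x\leq\ell$, so $a_x+d-1\leq s$ for all
$x\in S$. Since $(T^{d-1}\cdot N)\geq(\Lambda^{d-1}\cdot N)>0$, there is a rational
$0<\delta<1$ with
\[
((\delta T+N)^d)>\#S\cdot(2\delta s)^d.
\]
By asymptotic Riemann--Roch, for a large and divisible $i$ some
$D\in|i(\delta T+N)|$ has multiplicity at least $2i\delta s$ at every point of $S$.
Let $n$ be larger than $i$ and than all these multiplicities, so that \eqref{crit1}
holds. With $\epsilon=i/n$ we have
\[
M-\tfrac1nD\equiv(1-\epsilon\delta)T+(1-\epsilon)N.
\]
Choose a positive rational $c$ with
$(1-2\epsilon\delta)s<c<(1-\epsilon\delta)s$. The first inequality gives
\eqref{crit2}, and the second gives \eqref{crit3} by Lemma~\ref{lem:seshadri}.
\end{proof}

\begin{remark}
The hypothesis on $\calN$ cannot be weakened to numerical dimension $1$, in any
characteristic. On $\PP^{d-1}\times\PP^1$, take $\LL_j=\OO(1,1)$ and
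$\calN=\OO(0,1)$. The adjoint bundle restricts to $\OO(\ell-1)$ on $\PP^{d-1}$, so it
is not $\ell$-jet ample.
\end{remark}

\begin{remark}
Global generation and very ampleness can be checked after a field extension
\cite[Lemma~2.3]{Kee}. So the cases $\ell=0,1$ apply to a smooth projective scheme
of pure dimension $d\geq2$ over any field, provided the hypotheses hold on each
geometric component and no component is the excluded case.
\end{remark}

\section{Fujita's Conjecture with fewer globally generated factors}

We turn to Theorem~\ref{thm:examples}. In this section $\character k=p>0$, the
integers $d$ and $m$ are as in that theorem, and
\[
r=d-1,\qquad h=pm,\qquad q=h^d.
\]

Given a smooth projective curve $\Gamma$ with function field $K$, let $B$ be the
curve with function field $K^q$ and let $\phi\colon\Gamma\to B$ be the natural map.
We view $\phi_*\OO_\Gamma$ as a subsheaf of the constant sheaf $K$. If $t$ is a local
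parameter at $P\in\Gamma$, then $t^q$ is a local parameter at $\phi(P)$, and
$1,t,\dots,t^{q-1}$ is a basis of $\phi_*\OO_\Gamma$ near $\phi(P)$.

\begin{definition}
An element $\tau\in K$ is a \emph{Tango function} if for every $P\in\Gamma$ there
are $\alpha,\beta\in K^q$ such that $\alpha\tau+\beta$ is a local parameter at $P$.
\end{definition}

Such functions go back to Tango \cite{Tan} and Raynaud \cite{Ray}. The version for a
power of $p$, and the curve $C$ in the next proof, are taken from \cite{GZZ}, which
follows Mukai \cite{Muk}. We need a curve with one further property.

\begin{lemma}\label{lem:curve}
For every $l_0\geq0$ there exist a curve $\Gamma$ with a Tango function, a point
$P\in\Gamma$ with local parameter $t$, and an ample, globally generated line bundle
$\calA$ on $B$, with the following property. If $0\leq l\leq l_0$ and
\[
\sigma\colon\phi_*\OO_\Gamma\to\omega_B\otimes\calA^l
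\]
is an $\OO_B$-linear map with $\sigma(1)=0$, then $\sigma(t^{q-1})$ vanishes at
$\phi(P)$.
\end{lemma}
\begin{proof}
Let $C$ be the smooth projective model of $y^q-y=z^{q-1}$. The affine part is
\'etale over the $z$-line. There is one more point $\infty$, where $y$ and $z$ have
poles of orders $q-1$ and $q$. From $z=(z/y)^q(1-y^{1-q})^{-1}$ we get
\[
\ord_\infty\bigl(z-(z/y)^q\bigr)=(q-1)^2-q\equiv1\pmod q.
\]
A function of order $\equiv1\pmod q$ is a local parameter times a $q$-th power. Hence
$z$ is a Tango function on $C$.

For every $i\geq2g(C)$ there is a function on $C$ whose only pole is at $\infty$ and
has order $i$. Let $u$ be such a function with pole order
$\delta=1+q(q+1)\delta'$ for some integer $\delta'$. Let $c$ be a large integer with
$qc=1+(q+1)c'$ for an integer $c'$. Since $du\neq0$, the function
$f=u^{qc}+u+\lambda$ has only simple zeros for general $\lambda\in k$. Its pole order
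$\delta qc$ is prime to $q+1$. Define $\Gamma\to C$ by
\[
v^{q+1}=f.
\]
This cover is totally ramified over $\infty$ and the zeros of $f$, and \'etale
elsewhere. All ramification indices are $\equiv1\pmod q$, so $z$ is still a Tango
function on $\Gamma$.

Let $P$ be the point over $\infty$ and put $b=\phi(P)$. The function $v$ is regular
away from $P$, and
\begin{equation}\label{eq:v}
v-\frac u{v^q}=\frac{u^{qc}+\lambda}{v^q}\in K^q,\qquad
\ord_P\frac u{v^q}=\delta q^2c-\delta(q+1)=q\kappa-1,
\end{equation}
where $\kappa=(q+1)(\delta c'-\delta')$.

Taking $q$-th powers of functions on $C$, we see that $\OO_B((q+1)ib)$ is globally
generated for all $i\geq2g(C)$. Put $\calA=\OO_B((q+1)\delta b)$. For $c$ large, the
bundles $\OO_B(\kappa b)\otimes\calA^{-l}$ with $0\leq l\leq l_0$ are globally
generated as well. After multiplying $\sigma$ by a section which does not vanish at
$b$, we may therefore assume that $\sigma$ takes values in $\omega_B(\kappa b)$.

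Extend $\sigma$ to a $K^q$-linear map from $K$ to the rational differentials on $B$.
It kills $K^q$. The differential $\sigma(v)$ is regular away from $b$, and by
\eqref{eq:v} there is a unit $\varepsilon$ at $P$ with
\[
\sigma(v)=(t^q)^{\kappa-1}\sigma(\varepsilon t^{q-1}).
\]
Modulo $t^q$, the element $\varepsilon t^{q-1}$ is a non-zero constant multiple of
$t^{q-1}$. So if $\sigma(t^{q-1})$ generated $\omega_B(\kappa b)$ at $b$, then
$\sigma(v)$ would have a simple pole at $b$ and no other pole. The residue theorem
forbids this.
\end{proof}

Given $\Gamma$ and an ample line bundle $\calA$ on $B$, let
\[
Y=\Proj\Sym(\OO_B\oplus\calA^{\oplus r}),\qquad
Y^\circ=\Spec\Sym(\calA^{\oplus r})\subset Y.
\]
For $\nu\geq0$, let $Y_\nu$ be the $\nu$-th infinitesimal neighborhood of the zero
section of $Y^\circ$. We shall extend $\phi$ to a cover of $Y$ on which $\OO_Y(1)$
has an $m$-th root. Removing isotropy by means of a general complete intersection is
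an idea of Kresch and Vistoli \cite{KV}. Here we must also prescribe the cover over
$Y_\nu$.

\begin{lemma}\label{lem:cover}
Suppose that $\Gamma$ has a Tango function. For every $\nu\geq0$ there exist a smooth
projective variety $X$ and a finite flat morphism $\pi\colon X\to Y$ such that
\begin{enumerate}
\item\label{cover1} $X\times_YY_\nu\cong\Gamma\times_BY_\nu$ over $Y_\nu$;
\item\label{cover2} $\pi^*\OO_Y(1)\cong\OO_X(mZ)$ for an effective divisor $Z$
disjoint from $\pi^{-1}(Y_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{The ambient space.}
Let $\tau$ be a Tango function. Cover $B$ by open sets $U$ on which $\calA$ is trivial
and $\phi_*\OO_\Gamma$ has a basis $1,t_U,\dots,t_U^{q-1}$ with
$t_U\in K^q\tau+K^q$. On an overlap we have $t_{U'}=\alpha t_U+\beta$ with
$\alpha,\beta\in K^q$. By the basis property, $\beta$ is regular and $\alpha$ is a
unit.

Let $w=1+mw'$ be a large integer. Consider the graded algebras
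\[
\OO_U[z,x_1,\dots,x_r,y_0,\dots,y_r],\qquad\deg z=1,\quad\deg x_i=m,\quad\deg y_i=w.
\]
Glue them to an $\OO_B$-algebra $\calS$ by fixing $z$, transforming each $x_i$ as the
local generator of $\calA$, and setting
\begin{equation}\label{eq:glue}
y_i'=\alpha^{h^i}y_i+\beta^{h^i}z^w.
\end{equation}
The cocycle condition holds because, apart from the factor $z^w$, this is the rule
by which $t_U^{h^i}$ transforms. We identify $Y$ with the $\Proj$ of the subalgebra
generated by $z^m,x_1,\dots,x_r$.

Let $Q\subset\Proj\calS$ be the open set where some $x_i\neq0$, and let
$\Sigma\subset Q$ be the locus $z=y_0=\dots=y_r=0$. On the chart $x_1\neq0$ over $U$
we have the $d+1$ elements of degree one
\begin{equation}\label{eq:degreeone}
z,\quad y_0/x_1^{w'},\quad\dots,\quad y_r/x_1^{w'}.
\end{equation}
The coordinate ring of the chart is generated over $\OO_U$ by the $x_i/x_1$ and the
$\xi/x_1$, where $\xi$ runs through the monomials of degree $m$ in
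\eqref{eq:degreeone}. So the chart is the product of $U\times\mathbb A^{r-1}$ and the
affine cone over the $m$-th Veronese embedding of $\PP^d$, with $\Sigma$
corresponding to the vertex. Thus $\dim\Sigma=d-1$, and $Q\setminus\Sigma$ is smooth
of dimension $2d$.

\emph{The equations.}
Put $y_d=t_U^qz^w$. Since $q=h^d$, this also satisfies \eqref{eq:glue}. The forms
\[
f_i=y_i^h-y_{i+1}z^{(h-1)w}\qquad(0\leq i\leq r)
\]
then satisfy $f_i'=\alpha^{h^{i+1}}f_i$. So $f_i$ is a global section of
$\calS_{hw}\otimes\calM_i$, for a line bundle $\calM_i$ on $B$ which does not depend
on $w$.

Let $\calE$ be the vector bundle spanned by $z^w,y_0,\dots,y_r$. Its isomorphism
class does not depend on $w$ either. Let $\calV_n$ be spanned by the products of $n$
of the $x_i$. It is a direct sum of copies of $\calA^n$. Put
\[
\calW=\calV_{pw}\oplus\bigoplus_{j=0}^m\calV_{n_j}\otimes\Sym^j\calE,
\qquad n_j=pw-1-jw'\geq w.
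\]
Map $\calW$ to $\calS_{hw}$ by multiplication, with an extra factor $z^{m-j}$ on the
summand indexed by $j$. Since $\calA$ is ample, we may fix $w>\nu$ so large that the
global sections of each $\calW\otimes\calM_i$ generate its $1$-jets at every point of
$B$.

On the chart above, divide the local sections of $\calW$ by $x_1^{pw}$. The resulting
functions include $1$, the $x_i/x_1$, and all the $\xi/x_1$. The same holds on the
other charts. Hence $H^0(B,\calW\otimes\calM_i)$ generates the $1$-jets of the line
bundle $\OO_Q(hw)\otimes\calM_i$ at every point of $Q$.

Choose general $g_i\in H^0(B,\calW\otimes\calM_i)$, and define
$X\subset\Proj\calS$ by the $d$ equations $f_i+g_i=0$. At a given point of $\Sigma$,
the vanishing of these equations is a condition of codimension $d>\dim\Sigma$ on
$(g_i)$. At a given point of $Q\setminus\Sigma$, their vanishing with dependent
differentials has codimension $d+(d+1)>2d$. So $X$ misses $\Sigma$, and $X\cap Q$ is
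smooth of pure dimension $d$.

\emph{The cover.}
Each $f_i+g_i$ is $y_i^h$ plus terms of total degree at most $m<h$ in the variables
$y$. The leading monomials $y_i^h$ are pairwise coprime, so the quotient of $\calS$
by these equations is free of rank $h^d=q$ over $\OO_U[z,x_1,\dots,x_r]$. We obtain a
finite morphism $\pi\colon X\to Y$, which is flat over $Y^\circ=\{z\neq0\}$.

Set $z=1$. Since $g_i\in(x_1,\dots,x_r)^{\nu+1}$, the equations over $Y_\nu$ are
\[
y_0^h=y_1,\quad\dots,\quad y_{r-1}^h=y_r,\quad y_r^h=t_U^q.
\]
The substitutions $y_i\mapsto t_U^{h^i}$ are compatible with \eqref{eq:glue}, and
give the isomorphism \eqref{cover1}.

The complement of $Q$ in $X$ is $\pi^{-1}(Y_0)\cong\Gamma$. Along this smooth curve,
which is cut out by $d-1$ equations, $X$ has dimension $d$ by flatness. So $X$ is
smooth there too. Each component of $X$ maps onto $Y$ and so meets $\Gamma$. Hence
$X$ is connected. As a finite surjection of smooth varieties, $\pi$ is flat.

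Finally, near each point of $X$ either $z$ is invertible or, since $X$ misses
$\Sigma$, an element such as those in \eqref{eq:degreeone} is invertible. Dividing $z$
by this element of degree one gives local equations of an effective Cartier divisor
$Z$, and $mZ$ is the pull-back of the divisor $z^m=0$ on $Y$. This proves
\eqref{cover2}.
\end{proof}

Now put $\nu=2J$. Take $\Gamma$, $P$, $t$, $\calA$ from Lemma~\ref{lem:curve} with
$l_0=r+(m+1)\nu$, and take $X$ from Lemma~\ref{lem:cover}. Omitting pull-backs from
$B$, set
\[
\calH=\OO_X(Z)\otimes\calA,\qquad\LL_Y=\OO_Y(1)\otimes\calA^m,\qquad
\LL=\calH^m=\pi^*\LL_Y.
\]
The bundle $(\OO_B\oplus\calA^{\oplus r})\otimes\calA^m$ is a sum of ample, globally
generated line bundles. So $\LL_Y$ and $\LL$ are ample and globally generated, and
$\calH$ is ample. By Lemma~\ref{lem:cover}\eqref{cover1}, $X$ contains the finite
subscheme
\[
\Xi=\{P\}\times_BY_\nu=\Spec R,\qquad R=k[x_1,\dots,x_r]/(x_1,\dots,x_r)^{\nu+1}.
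\]

\begin{lemma}\label{lem:degree}
There are trivializations of $\omega_X|_\Xi$ and $\LL|_\Xi$ such that, for
$0\leq j\leq\nu$, every global section of $\omega_X\otimes\LL^j$ restricts on $\Xi$
to a polynomial of degree at most $j-d$. (For $j<d$ this means zero.)
\end{lemma}
\begin{proof}
By duality for $\pi$, a section of $\omega_X\otimes\LL^j$ is the same as an
$\OO_Y$-linear map
\[
\sigma\colon\pi_*\OO_X\to\omega_Y\otimes\LL_Y^j.
\]
On $Y^\circ$, the bundles $\omega_Y$ and $\LL_Y$ are the pull-backs of
$\omega_B\otimes\calA^r$ and $\calA^m$. By Lemma~\ref{lem:cover}\eqref{cover1}, the
restriction of $\sigma$ to $Y_\nu$ has an expansion
$\sum_{|\alpha|\leq\nu}\sigma_\alpha x^\alpha$, whose coefficients are globally
defined $\OO_B$-linear maps
\[
\sigma_\alpha\colon\phi_*\OO_\Gamma\to\omega_B\otimes\calA^{r+jm+|\alpha|}.
\]
Now $\sigma(1)$ is a global section of $\omega_Y\otimes\LL_Y^j$, and this bundle has
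degree $j-d$ on the fibers $\PP^{d-1}$ of $Y\to B$. Hence $\sigma_\alpha(1)=0$ for
$|\alpha|>j-d$. By Lemma~\ref{lem:curve}, $\sigma_\alpha(t^{q-1})$ vanishes at
$b=\phi(P)$ for these $\alpha$.

Trivialize $\omega_B$ and $\calA$ near $b$. The fiber of $Y_\nu$ over $b$ is
$\Spec R$. Its preimage in $X$ is $\Spec R[t]/(t^q)$, in which $\Xi$ is defined by
$t=0$. On this preimage $\omega_X$ is the invertible module
$\Hom_R(R[t]/(t^q),R)$, and evaluation at $t^{q-1}$ identifies its reduction modulo
$t$ with $R$. In this trivialization, our section restricts on $\Xi$ to
$\sum_\alpha\sigma_\alpha(t^{q-1})(b)\,x^\alpha$, which has degree at most $j-d$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:examples}}]
Let $o$ be the point of $X$ supporting $\Xi$, and let $0\leq\ell\leq J$. By
Lemma~\ref{lem:degree}, the monomial $x_1^\ell$ does not occur in the restriction to
$\Xi$ of any section of $\omega_X\otimes\LL^{d+\ell-1}$. So these sections do not
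surject onto $\OO_X/\scrm_o^{\ell+1}$. Since $o\notin Z$ and $\calA$ is globally
generated, $\calH$ has a section which does not vanish at $o$. Multiplying by its
powers, we see that the same failure occurs for $\omega_X\otimes\calH^i$ whenever
$i\leq(d+\ell-1)m$. This proves \eqref{ex1}.

As $X$ maps onto a curve, it is not $\PP^d$. By Theorem~\ref{thm:main},
$\omega_X\otimes\LL^{d-1}\otimes\calH$ is globally generated. Since $m>1$, the bundle
$\calN=\omega_X\otimes\LL^d$ is therefore ample. Let $d\leq j\leq J$ and put
$\ell=2(j-d)+1\leq\nu$. By Theorem~\ref{thm:main} again,
\[
\omega_X^2\otimes\LL^{2j}=\omega_X\otimes\LL^{d+\ell-1}\otimes\calN
\]
is $\ell$-jet ample. So it has a section whose restriction to $\Xi$ involves
$x_1^\ell$. By Lemma~\ref{lem:degree}, any sum of products of two sections of
$\omega_X\otimes\LL^j$ restricts to a polynomial of degree at most $\ell-1$. This
proves \eqref{ex2}.
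\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:range}}]
Assume \eqref{range2}. Then $\calN=\LL^{a-(d+\ell-1)}\otimes\calH^b$ is a product of
at least two ample bundles. It is ample and is not $\OO_{\PP^d}(1)$, so
Theorem~\ref{thm:main} gives \eqref{range1}.

Assume \eqref{range1}. Projective space shows that $a+b\geq d+\ell+1$. If
$a\leq d+\ell-2$, apply Theorem~\ref{thm:examples} with $J\geq\ell$ and $m\geq b$.
Then $\LL^a\otimes\calH^b=\calH^{am+b}$ and $am+b\leq(d+\ell-1)m$, which contradicts
\eqref{range1}.
\end{proof}

\begin{remark}
The examples depend on the inseparability of $\phi$, and place no restriction on what
may hold over $\CC$. There Fujita's Conjecture predicts that for $\ell\leq1$ the
inequality $a+b\geq d+\ell+1$ suffices even when $a=0$. We do not settle its very
ampleness part. We also leave open the optimal exponent in characteristic $p$ under
the stronger hypothesis that $\LL$ is very ample.
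\end{remark}

\end{document}
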